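\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bg}{\overline{\mathbf{g}}}
\newcommand{\bnab}{\overline{\nabla}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Parallel null vector fields and an explicit Cauchy foliation]{Parallel null vector fields, Killing developments, and an explicit Cauchy foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Leistner and Lischewski that smooth initial data for a parallel null vector field have a globally hyperbolic development with zero shift and prescribed initial lapse. Chru\'sciel observed that the Killing development supplies the parallel vector field. We show that the remaining assertions follow from one explicit choice of time coordinate, for which all causal curves have uniformly bounded spatial length. The proof uses neither hyperbolic equations nor theorems of causality theory. It also gives more: without any completeness assumption, the solution is defined on all of $\rr\times\M$ and every time slice is a Cauchy hypersurface.
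\end{abstract}

\maketitle

\section{Background and main result}

A parallel null vector field reduces the holonomy of a Lorentzian manifold without forcing a local product structure. Such vector fields occur on gravitational wave spacetimes and as Dirac currents of parallel spinors. One way to obtain \emph{globally hyperbolic} examples is to develop them from data on a spacelike hypersurface.

Suppose that $V$ is a parallel null vector field on $(\bM,\bg)$, and that $(\M,\g)$ is a spacelike hypersurface with unit normal $T$, time-oriented like $V$, and Weingarten operator $\W=-\bnab T|_{T\M}$. Along $\M$ we have $V=uT-U$, with $U$ tangent to $\M$ and $u=\sqrt{\g(U,U)}$. The tangential part of $\bnab V=0$ is the \emph{constraint}
\begin{equation}\label{cons}
\nabla U+u\W=0 .
\end{equation}
The Cauchy problem asks whether every solution of \eqref{cons} arises in this way. Baum, Leistner and Lischewski \cite{BLL} solved it for real analytic data. Lischewski \cite{Lis} treated smooth data coming from a spinor, and the general smooth case is the main theorem of Leistner and Lischewski \cite[Theorem~1]{LL}. We prove their theorem in the following stronger form, where $\M$ is identified with $\{0\}\times\M$.

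\begin{mthm}\label{main}
Let $(\M,\g)$ be a connected Riemannian manifold, $\W$ a symmetric endomorphism field, $U\not\equiv0$ a vector field satisfying \eqref{cons}, and $\lambda$ a positive function on $\M$, all smooth. Then $\bM=\rr\times\M$ carries a smooth Lorentzian metric
\begin{equation}\label{form}
\bg=-\widetilde\lambda^2dt^2+\g_t,\qquad \g_0=\g,\qquad \widetilde\lambda|_\M=\lambda,
\end{equation}
with $\widetilde\lambda>0$ and Riemannian metrics $\g_t$ on $\M$, that has the following properties.
\begin{enumerate}
\item There is a parallel null vector field $V$ with $V|_\M=uT-U$, where $T=\lambda^{-1}\partial_t$, and the Weingarten operator of $\M$ is $\W$.
\item Each inextendible causal curve meets each slice $\{t\}\times\M$ exactly once. In particular, $\M$ is a spacelike Cauchy hypersurface and $(\bM,\bg)$ is globally hyperbolic.
\end{enumerate}
\end{mthm}

In \cite{LL}, $\bM$ is an unspecified neighbourhood of $\M$ in $\rr\times\M$, and the Cauchy property is asserted for the initial slice. The function $\lambda$ is there only said to have no zeros, but its positivity is implicit in $\widetilde\lambda|_\M=\lambda$. A disconnected $\M$ is treated one component at a time, with $U$ nontrivial on each.

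The proof in \cite{LL} solves a quasilinear symmetric hyperbolic system, derives a second hyperbolic system in order to show $\bnab V=0$, and patches local solutions. The simplest approach known to us goes back to a remark of Chru\'sciel and was worked out by Seipel \cite[Chapter~4]{Sei}; we rely on the accounts of that work in \cite{AKM,AG}, see also \cite[Section~2]{AGK}. It uses the \emph{Killing development} of Beig and Chru\'sciel \cite[Section~2]{BC}, which for our data is
\begin{equation}\label{KD}
\big(\rr\times\M,\ \g-\alpha\otimes dv-dv\otimes\alpha\big),\qquad \alpha=\g(U,\cdot),
\end{equation}
and on which $\partial_v$ is parallel and null. Shahbazi \cite{Sha} has recently used a related explicit integration for spinors in dimension four. He works with a lapse adapted to the data and obtains a maximal development on $\rr\times\M$ under a completeness assumption.

Formula \eqref{KD} alone does not prove the theorem of \cite{LL}. Its shift is not zero, its lapse is $u$ rather than $\lambda$, and \emph{$\M$ need not be a Cauchy hypersurface}, even when $\g$ is complete. For example, if $(\M,\g)=(\rr,dx^2)$ and $U=(1+x^2)\partial_x$, then $v=\pi+\arctan x$ is an inextendible timelike curve that misses $\M$. The standard way to finish is to shrink the manifold twice. One first restricts to a neighbourhood of $\M$ on which normal coordinates with the required lapse exist. One then restricts to the domain of dependence of $\M$, and invokes the theorem that the domain of dependence of an acausal hypersurface is open and globally hyperbolic \cite[Theorem~14.38 and Lemma~14.43]{ON}, which rests on the theory of limit curves.

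Our contribution is to dispense with both restrictions and with the theory behind them. In \eqref{KD} we substitute
\[
v=\sum_i\eps_i\,f_i(x)\tanh(t/\eps_i),\qquad\text{where }\ \sum_if_i=\frac{\lambda}{u},
\]
with compactly supported $f_i\ge0$ and small constants $\eps_i>0$. The initial lapse is then $\lambda$ \emph{whatever the $\eps_i$ are}, while the distance that a causal curve can travel in $\M$ becomes small with the $\eps_i$. A single length estimate shows that all slices are Cauchy hypersurfaces and that the flow which removes the shift is complete.

The ingredients have precedents. The ansatz is Chru\'sciel's, and summing terms with fixed initial derivative on ever shorter time scales is the device in the proof of Borel's lemma. Thin neighbourhoods of a spacelike hypersurface are used to construct temporal functions on globally hyperbolic spacetimes in \cite{BS} and \cite[Section~3]{BeSu}. Testing the Cauchy property by lengths in a complete metric is done in \cite[Section~3]{San} and \cite{CBC}. The removal of the shift by the normal flow is standard and is also the last step in \cite[Section~5]{LL}. None of the results of these papers is assumed below.

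After fixing conventions in Section~\ref{prel}, we define the metric and the parallel vector field in Section~\ref{metricsec}. Section~\ref{globalsec} contains the length estimate and completes the proof.

\section{Preliminaries}\label{prel}

Norms $|\cdot|$ refer to $\g$. Functions and covariant tensors on $\M$ are pulled back to $\bM=\rr\times\M$ without change of notation. Tangent vectors to $\bM$ are written as $Y=a\partial_t+X$ with $X\in T\M$, and a dot denotes the $t$-derivative. Causal curves are piecewise smooth, with nonzero tangent vectors of one time orientation. Such a curve, defined on an open interval, is \emph{inextendible} if it has no limit at either end.

We use two elementary facts. First, a Killing field $K$ whose dual one-form $K^\flat$ is closed is parallel, because the symmetric and the skew part of the covariant derivative of $K^\flat$ both vanish. Secondly, there is a smooth function $\mu>0$ such that $\mu^2\g$ is complete \cite{NO}. Indeed, let $r$ be a proper smooth function on $\M$ and put $\mu=\sqrt{1+|dr|^2}$. Then $r$ is $1$-Lipschitz for $\mu^2\g$, so that bounded sets are relatively compact. We fix such a $\mu$.

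\begin{Lemma}\label{conslem}
The one-form $\alpha=\g(U,\cdot)$ is closed, and $u$ is positive and smooth.
\end{Lemma}

\begin{proof}
By \eqref{cons}, $\nabla\alpha$ is symmetric, so $d\alpha=0$. Along any smooth curve $c$ in $\M$, equation \eqref{cons} gives $|(u^2)'|\le2|\W(c')|\,u^2$. If $u$ had a zero, then Gronwall's inequality and the connectedness of $\M$ would give $U\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{main}: the metric and the parallel vector field}\label{metricsec}

\subsection{The ansatz}
We begin with Chru\'sciel's observation, written for an arbitrary time coordinate.

\begin{Lemma}\label{ansatz}
Let $F\in C^\infty(\bM)$ satisfy $\dot F>0$. Then
\begin{equation}\label{hdef}
\h=\g-\alpha\otimes dF-dF\otimes\alpha
\end{equation}
is a Lorentzian metric on $\bM$, for which $K=\dot F^{-1}\partial_t$ is parallel and null.
\end{Lemma}

\begin{proof}
For $Y=a\partial_t+X$ we have
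\begin{equation}\label{square}
\h(Y,Y)=|X|^2-2\alpha(X)\,dF(Y)=|X-dF(Y)U|^2-u^2dF(Y)^2 .
\end{equation}
Since $\dot F>0$, the linear map $Y\mapsto\big(dF(Y),X-dF(Y)U\big)$ is an isomorphism, and so $\h$ is Lorentzian. From $dF(K)=1$ we get $\h(K,\cdot)=-\alpha$, which is closed and vanishes on $K$. The local flow of $K$ fixes the $\M$-component and changes $F$ by a constant. It therefore preserves $\g$, $\alpha$ and $dF$, and hence $\h$. Thus $K$ is a null Killing field with closed dual, and so it is parallel.
\end{proof}

\subsection{The choice of $F$}
Using a partition of unity, write $\lambda/u=\sum_{i\ge1}f_i$ as a locally finite sum of smooth functions $f_i\ge0$ with compact support. Choose constants $\eps_i>0$ so small that
\begin{equation}\label{eps}
4\eps_i\,u\,\big(|df_i|+\mu f_i\big)\le2^{-i}\quad\text{on }\M,
\end{equation}
and define
\begin{equation}\label{Fdef}
F(t,x)=\sum_i\eps_i\,f_i(x)\,\theta_i(t),\qquad\theta_i(t)=\tanh(t/\eps_i).
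\end{equation}
The sum is locally finite, so $F$ is smooth, and $\dot F>0$ because $\dot\theta_i>0$ and $\sum_if_i>0$. From $\theta_i(0)=0$ and $\eps_i\dot\theta_i(0)=1$ we obtain
\begin{equation}\label{F0}
dF=\frac{\lambda}{u}\,dt\quad\text{along }\M,
\end{equation}
while \eqref{eps} and $|\theta_i|<1$ give
\begin{equation}\label{Fest}
4u\,|dF(X)|\le|X|\quad\text{for }X\in T\M,\qquad\quad
4\mu u\dot F\le\sum_i2^{-i}\dot\theta_i(t).
\end{equation}
The last series is allowed to take the value $+\infty$, as only its integral will matter. From now on, $\h$ and $K$ are those given by Lemma~\ref{ansatz} for this $F$.

\section{Proof of Theorem \ref{main}: the Cauchy foliation}\label{globalsec}

\subsection{The length of causal curves}
The following proposition contains the only estimate for $\h$ that we need.

\begin{Proposition}\label{length}
The slices $\{t\}\times\M$ are spacelike for $\h$. Every causal curve can be parametrised as $\gamma(t)=(t,x(t))$, with $t$ in an interval $I$, and it then has a limit in $\bM$ at each finite end of $I$.
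\end{Proposition}

\begin{proof}
Let $Y=a\partial_t+X$ satisfy $\h(Y,Y)\le0$. By \eqref{square} and the first inequality in \eqref{Fest},
\[
|X|^2\le2u|X|\,\big(|a|\dot F+|dF(X)|\big)\le2u\dot F\,|a|\,|X|+\tfrac12|X|^2 ,
\]
and hence
\begin{equation}\label{speed}
|X|\le4u\dot F\,|a| .
\end{equation}
In particular, $a=0$ forces $Y=0$. So the slices are spacelike, the condition $dt>0$ defines a time orientation, and $t$ can be used as the parameter on any causal curve. By \eqref{speed}, the second inequality in \eqref{Fest} and monotone convergence, the length of $x(t)$ with respect to $\mu^2\g$ is
\[
\int_I\mu\,|\dot x|\,dt\ \le\ \sum_i2^{-i}\int_\rr\dot\theta_i\,dt\ \le\ 2 .
\]
As $\mu^2\g$ is complete, $x(t)$ converges at both ends of $I$.
\end{proof}

Consequently $I=\rr$ for every inextendible causal curve of $\h$. Such a curve therefore meets every slice exactly once.

\subsection{Removing the shift}
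Let $Z$ be the vector field that is $\h$-orthogonal to the slices and satisfies $dt(Z)=1$. It is timelike because the slices are spacelike. Up to a translation of the parameter, its integral curves are causal curves parametrised by $t$. A maximal integral curve cannot converge at a finite end of its interval, so $Z$ is complete by Proposition~\ref{length}.

The flow $\phi$ of $Z$ satisfies $t\circ\phi_s=t+s$. Hence
\[
\Psi:\bM\to\bM,\qquad\Psi(t,x)=\phi_t(0,x),
\]
is a diffeomorphism, with inverse $p\mapsto\big(t(p),\mathrm{pr}_\M\,\phi_{-t(p)}(p)\big)$. It maps each slice onto itself, fixes $\M$ pointwise, and sends $\partial_t$ to $Z$. We set
\[
\bg=\Psi^*\h,\qquad V=\Psi^*K .
\]
Then $V$ is parallel and null, and statement (2) of the theorem passes from $\h$ to $\bg$. Moreover, $\partial_t$ is $\bg$-orthogonal to the spacelike slices, so that
\[
\bg=-\widetilde\lambda^2dt^2+\g_t,\qquad\widetilde\lambda=\sqrt{-\h(Z,Z)}\circ\Psi,
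\]
with Riemannian metrics $\g_t$ on $\M$.

\subsection{The initial data}
By \eqref{F0}, along $\M$ we have $\h=\g-\frac{\lambda}{u}(\alpha\otimes dt+dt\otimes\alpha)$. This gives $\g_0=\g$ and, again along $\M$,
\[
Z=\partial_t+\frac{\lambda}{u}\,U,\qquad\h(Z,Z)=-\lambda^2,\qquad
K=\frac{u}{\lambda}\,\partial_t=\frac{u}{\lambda}\,Z-U .
\]
Pulling back by $\Psi$ yields $\widetilde\lambda|_\M=\lambda$ and $V|_\M=uT-U$. Finally, for $X\in T\M$, the tangential part of $\bnab_XV=0$ together with \eqref{cons} gives
\[
0=u\bnab_XT-\nabla_XU=u\big(\bnab_XT+\W(X)\big).
\]
So $\W$ is the Weingarten operator of $\M$, and Theorem~\ref{main} is proved. \hfill$\Box$

\begin{re}
The map $(t,x)\mapsto(F(t,x),x)$ is an isometry from $(\bM,\h)$ onto the region $|v|<\sum_i\eps_if_i$ of the Killing development \eqref{KD}. Thus, although $t$ ranges over $\rr$, the solution is not geodesically complete, and no maximality is claimed. If $\M$ is compact, a single term $F=\eps\frac{\lambda}{u}\tanh(t/\eps)$ suffices.
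\end{re}

\begin{re}
Near $\M$ our solution is isometric to the one in \cite{LL}, by the following known argument, cf.\ \cite[Section~4]{BC} and \cite[Section~2]{AGK}. Let $\bg'$ be any metric of the form \eqref{form} on a neighbourhood of $\M$, with a parallel null vector field $V'$ such that $V'|_\M=uT-U$. Since $dt(V')$ has no zeros, the flow $\phi'$ of $V'$ defines a diffeomorphism $(v,x)\mapsto\phi'_v(0,x)$ between neighbourhoods of $\M$. The pullback of $\bg'$ agrees with \eqref{KD} at $v=0$, and it does not depend on $v$ because $V'$ is Killing. Hence all solutions are isometric to \eqref{KD} near $\M$.
\end{re}

\end{document}
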